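\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}

\newcommand{\Ls}{L^{\star}}
\newcommand{\Lc}{L_{\mathrm{cvx}}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A short fixed-point proof for tuning-free noisy matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
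Yang and Ma proved Frobenius, entrywise and spectral error bounds for the square-root matrix completion estimator, a convex program whose penalty does not involve the noise level. Their proof runs gradient descent on a factorized nonconvex surrogate and builds on a long analysis of Chen, Chi, Fan, Ma and Yan. We give a short, self-contained proof. It obtains the exact convex solution as the limit of a singular value thresholding iteration, and its only probabilistic inputs are two general concentration inequalities. The proof also shows that the solution is unique and has the true rank, and it removes the condition number from all hypotheses and conclusions.
\end{abstract}

\section{Introduction}

In noisy matrix completion, one estimates a rank-$r$ matrix $\Ls\in\mathbb{R}^{n\times n}$ from the entries of $M=\Ls+E$ that lie in a random set $\Omega$, where $E$ is noise. Let $\cP_\Omega$ set the entries outside $\Omega$ to zero. The square-root estimator, a matrix analogue of the square-root Lasso~\cite{BCW11}, solves
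\begin{equation}\label{eq:sqrt}
\min_{L\in\mathbb{R}^{n\times n}}\quad \|\cP_\Omega(L-M)\|_\F+\lambda\|L\|_* .
\end{equation}
Yang and Ma~\cite{YM22} showed that a choice such as $\lambda=32/\sqrt n$ gives an error proportional to the noise level, however small that level is. For bounded condition number, their Frobenius rate is minimax optimal.

Their proof, the only one we know, follows the route of Chen et al.~\cite{CCFMY20}. It writes $L=XY^\top$ and takes $n^{18}$ gradient steps on the factors. Along the way it maintains seven induction hypotheses, which involve three families of aligning rotations. The outcome is an approximate stationary point, and a second argument shows that this point is near the convex solution. Ten lemmas are imported from~\cite{CCFMY20}. It is natural to ask:

\medskip
\emph{Can the convex program~\eqref{eq:sqrt} be analyzed directly, in a few pages and from first principles?}

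\paragraph{Our contributions.}
We give such an analysis. The optimality condition of~\eqref{eq:sqrt} is a fixed-point equation $L=\Phi(L)$, where $\Phi$ soft-thresholds singular values, and we iterate $\Phi$ from $\Ls$. We keep the leave-one-out method of the earlier work. However, there are no factors to align or balance, and the limit is the convex solution itself. Two elementary properties of soft thresholding (Lemma~\ref{lem:svt}) replace the perturbation theory:
\begin{itemize}
\item if a row of the input is free of noise, then the same row of the output is accurate;
\item a small change of the input moves the output by no more than the tangential part of that change.
\end{itemize}
The induction then closes with the single scalar inequality~\eqref{eq:close}. The largest singular value of $\Ls$ never appears, so the resulting theorem is stronger than the original.

\paragraph{Notation.}
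The spectral, Frobenius, nuclear and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_\F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$. The largest Euclidean norm of a row is $\|\cdot\|_{2,\infty}$, the entrywise product is $\circ$, and the pseudoinverse is $\dagger$. A \emph{line} is a row or a column, and lines are numbered $1,\dots,2n$. The tangent space at a rank-$r$ matrix with compact SVD $U\Sigma V^\top$ is
\[
T=\{D:(I-UU^\top)D(I-VV^\top)=0\},
\]
and $\cP_T$ is the orthogonal projection onto it. We write $T^\star$ for the tangent space at $\Ls$. Throughout, $n\ge3$.

\section{Main results}

The model is that of~\cite{YM22}.

\begin{assumption}\label{as:p}
The indicators $\delta_{ij}=1\{(i,j)\in\Omega\}$ are i.i.d.\ Bernoulli$(p)$.
\end{assumption}

\begin{assumption}\label{as:noise}
The $E_{ij}$ are i.i.d.\ and independent of $\Omega$. They have mean zero, variance $\sigma^2\ge0$, and sub-Gaussian norm at most $C_\psi\sigma$ for a constant $C_\psi$.
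\end{assumption}

\begin{assumption}\label{as:inc}
The compact SVD $\Ls=U^\star\Sigma^\star V^{\star\top}$ satisfies
\[
\nu:=\max\{\|U^\star\|_{2,\infty},\|V^\star\|_{2,\infty}\}\le\sqrt{\mu r/n}.
\]
\end{assumption}

One always has $\nu\ge\sqrt{r/n}$. Let $\smin$ be the $r$-th singular value of $\Ls$, and let $\kappa=\|\Ls\|/\smin$.

\begin{theorem}\label{thm:main}
Fix $C_\lambda\ge30$ and put $\lambda=C_\lambda/\sqrt n$. There are positive constants $C_{\rm sample}$, $C_{\rm noise}$ and $C$, depending only on $C_\lambda$ and $C_\psi$, with the following property. Let Assumptions~\ref{as:p}--\ref{as:inc} hold, and let
\begin{equation}\label{eq:hyp}
np\ge C_{\rm sample}\,\mu^2r^2\log^2n,
\qquad
\varepsilon:=\sigma\sqrt{\frac np}\le\frac{C_{\rm noise}\,\smin}{\sqrt{\mu r\log n}} .
\end{equation}
Then, with probability $1-O(n^{-8})$, the program~\eqref{eq:sqrt} has a unique solution $\Lc$. It has rank $r$, and
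\[
\|\Lc-\Ls\|_\F\le C\sqrt r\,\varepsilon,\qquad
\|\Lc-\Ls\|_\infty\le C\nu^2\varepsilon\sqrt{\log n},\qquad
\|\Lc-\Ls\|\le C\varepsilon .
\]
\end{theorem}

\paragraph{The theorem of Yang and Ma.}
Theorem~1 of~\cite{YM22} follows at once, for their suggested value $C_\lambda=32$ and for any larger constant.

\begin{corollary}\label{cor:YM}
In Theorem~\ref{thm:main}, replace~\eqref{eq:hyp} by
\[
n^2p\ge C_{\rm sample}\kappa^4\mu^2r^2n\log^3n,
\qquad
\frac{\varepsilon}{\smin}\le\frac{C_{\rm noise}}{\sqrt{\kappa^4\mu r\log n}} .
\]
Then, with probability $1-O(n^{-3})$, every solution of~\eqref{eq:sqrt} satisfies
\[
\frac{\|\Lc-\Ls\|_\F}{\|\Ls\|_\F}\le\frac{C\kappa\varepsilon}{\smin},\qquad
\frac{\|\Lc-\Ls\|_\infty}{\|\Ls\|_\infty}\le\frac{C\varepsilon\sqrt{\kappa^3\mu r\log n}}{\smin},\qquad
\frac{\|\Lc-\Ls\|}{\|\Ls\|}\le\frac{C\varepsilon}{\smin}.
\]
\end{corollary}

\begin{proof}
These hypotheses imply~\eqref{eq:hyp}, since $\kappa\ge1$. For the first and third bounds, use $\|\Ls\|_\F\ge\sqrt r\,\smin$ and $\|\Ls\|\ge\smin$. For the second, note that some line of $\Ls$ has norm at least $\nu\smin$. Hence $\nu\le\sqrt n\,\|\Ls\|_\infty/\smin$, and so $\nu^2\le\sqrt{\mu r}\,\|\Ls\|_\infty/\smin$.
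\end{proof}

\paragraph{Dependence on the condition number.}
The same proof gives Corollary~\ref{cor:YM} with every $\kappa$ replaced by $1$. The sharp dependence on $\kappa$ and $r$ was left open in~\cite{YM22}. Theorem~\ref{thm:main} removes the dependence on $\kappa$ and leaves that on $r$ unchanged.

\section{Outline of the proof}\label{sec:proof}

We first define the map $\Phi$ and state four lemmas. We then deduce Theorem~\ref{thm:main} and prove the lemmas. In this section $\sigma>0$; Appendix~\ref{app:zero} obtains the case $\sigma=0$ as a limit.

\paragraph{Conventions.}
Constants hidden in $\lesssim$ depend only on $C_\lambda$ and $C_\psi$. Our target for the error in each line is
\[
\rho:=K\nu\varepsilon\sqrt{\log n}.
\]
We fix a large constant $K\ge9C_\lambda$ and a small constant $\eta>0$, and choose $C_{\rm sample}$ and $C_{\rm noise}$ afterwards. By~\eqref{eq:hyp}, we can arrange that
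\begin{equation}\label{eq:small}
\nu\rho\le\eta\sigma,\qquad \sqrt n\,\rho\le\eta\smin,\qquad \mu r\log^2n\le\eta^2np .
\end{equation}
Since $\sqrt n\,\nu\ge1$, it follows that $\varepsilon\sqrt{\log n}\le\eta\smin$, $\rho\le\eta\nu\smin$ and $n\ge\eta^{-2}$.

We also set to zero every $E_{ij}$ whose modulus exceeds a large multiple of $\sigma\sqrt{\log n}$. Each entry is affected with probability at most $n^{-10}$, so the data are unchanged with probability at least $1-n^{-8}$. By Cauchy--Schwarz, the first two moments move by at most $\sigma n^{-5}$ and $O(\sigma^2n^{-5})$. We may therefore replace Assumption~\ref{as:noise} by independence together with
\begin{equation}\label{eq:trunc}
|E_{ij}|\lesssim\sigma\sqrt{\log n},\qquad |\EE E_{ij}|\le\sigma/n,\qquad 0.9\,\sigma^2\le\EE E_{ij}^2\le\sigma^2 .
\end{equation}

The randomness enters through the two matrices
\[
G:=[\delta_{ij}/p-1]_{ij},\qquad W:=p^{-1}\cP_\Omega(E).
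\]
The following standard estimates are proved in Appendix~\ref{app:event}.

\begin{lemma}\label{lem:event}
There is an event $\cE$ of probability $1-O(n^{-9})$ on which:
\begin{itemize}
\item[(a)] $\|G\|\le4\sqrt{n/p}$ and $\|W\|\le4\varepsilon$;
\item[(b)] $0.9\sqrt n\,\varepsilon\le\|W\|_\F\le1.1\sqrt n\,\varepsilon$;
\item[(c)] every line contains at most $2np$ elements of $\Omega$;
\item[(d)] $|\langle Z,G\circ D\rangle|\lesssim\eta\|Z\|_\F\|D\|_\F$ for all $Z,D\in T^\star$.
\end{itemize}
\end{lemma}

\paragraph{Step 1: A fixed-point equation.}
Let $\cS_\tau$ replace each singular value $s$ of a matrix by $\max\{s-\tau,0\}$. This is the proximal map of $\tau\|\cdot\|_*$ \cite[Theorem~2.1]{CCS10}. Thus it is $1$-Lipschitz in the Frobenius norm, and $L=\cS_\tau(A)$ if and only if $A-L\in\tau\,\partial\|L\|_*$. Define
\[
R(L):=p^{-1}\cP_\Omega(M-L),\qquad \tau(L):=\lambda\|R(L)\|_\F,\qquad H(L):=W-G\circ(L-\Ls).
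\]
Then $L+R(L)=\Ls+H(L)$, and we set
\[
\Phi(L):=\cS_{\tau(L)}\big(\Ls+H(L)\big).
\]
When $R(L)\neq0$, the loss in~\eqref{eq:sqrt} has gradient $-R(L)/\|R(L)\|_\F$, so the optimality condition is $R(L)\in\tau(L)\,\partial\|L\|_*$. Therefore,
\begin{equation}\label{eq:kkt}
\text{if }\tau(L)>0,\text{ then $L$ solves~\eqref{eq:sqrt} if and only if }L=\Phi(L).
\end{equation}
For $1\le l\le2n$, let $\cQ_l$ set line $l$ to zero, and let $\cQ_0$ be the identity. The leave-one-out maps are
\[
\Phi_l(L):=\cS_{\tau_l(L)}\big(\Ls+\cQ_lH(L)\big),\qquad \tau_l(L):=\lambda\|\cQ_lR(L)\|_\F .
\]
Thus $\Phi_0=\Phi$, and for $l\ge1$ the map $\Phi_l$ does not involve the data $(\delta_{ij},E_{ij})$ on line $l$.

\paragraph{Step 2: One application of the map.}
Let $\err(L)$ be the largest Euclidean norm of a line of $L-\Ls$. Note that $\err(L')\le\err(L)+\|L'-L\|_\F$. We work in the closed, nonrandom sets
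\[
\cN:=\{L:\rank L\le r,\ \|L-\Ls\|\le3C_\lambda\varepsilon\},\qquad
\cK:=\{L\in\cN:\err(L)\le3\rho\}.
\]
Since $3C_\lambda\varepsilon\le\smin/2$, every $L\in\cN$ has rank exactly $r$ and $\|L^\dagger\|\le2/\smin$. The next three lemmas are proved in Sections~\ref{sec:step}--\ref{sec:line}.

\begin{lemma}[Size of one step]\label{lem:step}
Every $L\in\cK$ satisfies $\|L-\Ls\|_\infty\le13\nu\rho\le\sigma/4$. On $\cE$, for all $L\in\cK$ and $0\le l\le2n$,
\begin{equation}\label{eq:step}
\|\cQ_lH(L)\|\le5\varepsilon,\qquad 15\varepsilon\le\tau_l(L)\le\tfrac32C_\lambda\varepsilon,\qquad |\tau(L)-\tau_l(L)|\lesssim\varepsilon/\sqrt n .
\end{equation}
Moreover, $\Phi_l(L)\in\cN$ and $\|\Phi_l(L)-\Ls\|\le2C_\lambda\varepsilon$. If $l\ge1$, line $l$ of $\Phi_l(L)-\Ls$ has norm at most $\rho$.
\end{lemma}

\begin{lemma}[Contraction]\label{lem:contract}
On $\cE$, all $L,L'\in\cK$ satisfy
\[
\|\Phi(L)-\Phi(L')\|_\F\le\frac{\rho+\err(\Phi(L))}{8\rho}\,\|L-L'\|_\F .
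\]
\end{lemma}

\begin{lemma}[Deleting a line]\label{lem:line}
Let $1\le l\le 2n$, and let $L$ be a function of the data off line $l$. Outside an event of probability at most $n^{-10}$, if $\cE$ holds and $L\in\cK$, then
\[
\|\Phi(L)-\Phi_l(L)\|_\F\le\frac{\rho+\err(\Phi_l(L))}8 .
\]
\end{lemma}

The last two bounds involve the error of the \emph{output}, which is not known in advance. It enters linearly and with a small coefficient, so it can be absorbed.

\paragraph{Proof of Theorem~\ref{thm:main}.}
For $0\le l\le2n$, put $L_0^{(l)}=\Ls$ and $L_{t+1}^{(l)}=\Phi_l(L_t^{(l)})$. Write
\[
L_t:=L_t^{(0)},\qquad d_t:=\max_l\|L_t-L_t^{(l)}\|_\F .
\]
For $l\ge1$, the matrix $L_t^{(l)}$ is a function of the data off line $l$. So, with probability $1-O(n^{-8})$, both $\cE$ and the conclusion of Lemma~\ref{lem:line} hold for all $L_t^{(l)}$ with $l\ge1$ and $t<n$. The rest of the argument is deterministic.

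\smallskip
\emph{The first $n$ iterations.} We claim that, for $t\le n$,
\begin{equation}\label{eq:ind}
d_t\le\rho,\qquad \err(L_t)\le2\rho,\qquad L_t^{(l)}\in\cK\quad\text{for all }l .
\end{equation}
This is clear for $t=0$. Assume it for some $t<n$. By Lemma~\ref{lem:step}, all the new iterates lie in $\cN$, and line $l$ of $L_{t+1}^{(l)}-\Ls$ has norm at most $\rho$ for each $l\ge1$. Hence
\begin{equation}\label{eq:err}
\err(L_{t+1})\le\rho+d_{t+1},\qquad \err(L_{t+1}^{(l)})\le\rho+2d_{t+1}.
\end{equation}
Split $L_{t+1}-L_{t+1}^{(l)}$ into $\Phi(L_t)-\Phi(L_t^{(l)})$ and $\Phi(L_t^{(l)})-\Phi_l(L_t^{(l)})$. Lemmas~\ref{lem:contract} and~\ref{lem:line}, together with $d_t\le\rho$, give
\begin{equation}\label{eq:close}
d_{t+1}\le\frac{2\rho+d_{t+1}}8+\frac{2\rho+2d_{t+1}}8 .
\end{equation}
Thus $d_{t+1}\le4\rho/5$, and~\eqref{eq:err} yields the rest of~\eqref{eq:ind}.

\smallskip
\emph{Convergence.} Suppose that $t\ge n$ and $L_0,\dots,L_t\in\cK$. For $1\le s\le t$, Lemma~\ref{lem:contract} applies to $(L_{s-1},L_s)$ with factor at most $1/2$. Since $\|L_1-L_0\|_\F\le2\sqrt n\,\rho$, we get $\|L_{s+1}-L_s\|_\F\le2^{1-s}\sqrt n\,\rho$. Summing over $n\le s\le t$ gives
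\[
\err(L_{t+1})\le\err(L_n)+2^{2-n}\sqrt n\,\rho\le\tfrac52\rho .
\]
Also $L_{t+1}\in\cN$ by Lemma~\ref{lem:step}, so $L_{t+1}\in\cK$. By induction, the whole sequence stays in $\cK$ and converges to some $\widehat L\in\cK$ with $\err(\widehat L)\le\frac52\rho$.

As $\Phi$ is continuous, $\widehat L=\Phi(\widehat L)$. By~\eqref{eq:step} and~\eqref{eq:kkt}, $\widehat L$ solves~\eqref{eq:sqrt}. Lemma~\ref{lem:step} gives
\[
\|\widehat L-\Ls\|\le2C_\lambda\varepsilon,\qquad \|\widehat L-\Ls\|_\infty\le13K\nu^2\varepsilon\sqrt{\log n}.
\]
The Frobenius bound follows because $\widehat L-\Ls$ has rank at most $2r$.

\smallskip
\emph{Uniqueness.} Let $L'$ be a solution sufficiently close to $\widehat L$. By~\eqref{eq:step} and continuity, $\|H(L')\|<\tau(L')$. Hence $L'=\Phi(L')$ by~\eqref{eq:kkt}, and this matrix has rank at most $r$ by Weyl's inequality. The two norm constraints defining $\cK$ are strict at $\widehat L$, so $L'\in\cK$. Lemma~\ref{lem:contract} now forces $L'=\widehat L$. The solution set is convex and has an isolated point, so it is a singleton. \qed

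\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}

We begin with the properties of soft thresholding on which all three lemmas rest.

\begin{lemma}\label{lem:svt}
Let $0<\tau\le\smin/2$, $\|H\|\le\tau/3$ and $L=\cS_\tau(\Ls+H)$.
\begin{itemize}
\item[(a)] $L$ has rank $r$, and $\|L-\Ls\|\le4\tau/3$.
\item[(b)] If a line of $H$ vanishes, the same line of $L-\Ls$ has norm at most $4\tau\nu/3$.
\item[(c)] Let $T$ be the tangent space at $L$. If $\|H'\|\le\min\{\tau,\tau'\}/3$, then
\[
\|\cS_{\tau'}(\Ls+H')-L\|_\F\le\|\cP_T(H'-H)\|_\F+\sqrt r\,|\tau'-\tau| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\Ls+H$ have full SVD $\sum_is_iu_iv_i^\top$.

(a) Weyl's inequality gives $s_r>\tau$ and $s_{r+1}\le\tau/3$. Also $\|L-\Ls\|\le\|L-A\|+\|H\|\le4\tau/3$.

(b) By symmetry, suppose that row $l$ of $H$ vanishes, so that $e_l^\top A=e_l^\top\Ls$. Put $B=\sum_i\min\{1,\tau/s_i\}v_iv_i^\top$, where $\tau/0=\infty$. Then $A-L=AB$, $\|AB\|\le\tau$ and $\|B\|\le1$. Hence
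\[
e_l^\top(\Ls-L)=e_l^\top AB=e_l^\top\Ls B=e_l^\top U^\star U^{\star\top}(AB-HB),
\]
and the last vector has norm at most $\nu(\tau+\tau/3)$.

(c) Put $N=\cP_{T^\perp}(H'-H)$. The matrix $\sum_{i>r}s_iu_iv_i^\top+N$ lies in $T^\perp$ and has norm at most $\tau/3+2\tau/3$. Thresholding removes it entirely, so $\cS_\tau(A+N)=L$. Since $\Ls+H'=A+N+\cP_T(H'-H)$ and $\cS_\tau$ is $1$-Lipschitz, this proves the case $\tau'=\tau$. Passing from $\tau$ to $\tau'$ affects only the top $r$ singular values of $\Ls+H'$, each by at most $|\tau'-\tau|$.
\end{proof}

We need two more elementary bounds. First, let $L=U\Sigma V^\top\in\cN$ and $\Delta=L-\Ls$. The matrix $U-\Delta V\Sigma^{-1}=\Ls V\Sigma^{-1}$ has norm at most $2$, and its columns lie in the range of $U^\star$. Its rows therefore have norm at most $2\nu$. The same holds for $V$, so
\begin{equation}\label{eq:inc}
\max\{\|U\|_{2,\infty},\|V\|_{2,\infty}\}\le2\nu+2\err(L)/\smin .
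\end{equation}
Second, we use Schur's classical inequality
\begin{equation}\label{eq:schur}
\|G\circ(XY^\top)\|\le\|G\|\,\|X\|_{2,\infty}\|Y\|_{2,\infty}.
\end{equation}
To see it, let $x_k,y_k$ be the columns of $X,Y$. For unit vectors $a,b$, write $a^\top(G\circ XY^\top)b=\sum_k(a\circ x_k)^\top G(b\circ y_k)$. Now apply Cauchy--Schwarz, noting that $\sum_k\|a\circ x_k\|_2^2\le\|X\|_{2,\infty}^2$.

\paragraph{Proof of Lemma~\ref{lem:step}.}
Let $L=U\Sigma V^\top\in\cK$ and $\Delta=L-\Ls$. Since $(I-UU^\top)\Delta(I-V^\star V^{\star\top})=0$, we have
\[
\Delta=UY^\top+XV^{\star\top},\qquad Y:=\Delta^\top U,\qquad X:=(I-UU^\top)\Delta V^\star .
\]
By~\eqref{eq:inc}, $\|U\|_{2,\infty}\le3\nu$. Further, $\|Y\|_{2,\infty}\le3\rho$ and $\|X\|_{2,\infty}\le3\rho+3\nu\cdot3C_\lambda\varepsilon\le4\rho$. Therefore $\|\Delta\|_\infty\le13\nu\rho$, which is at most $\sigma/4$ by~\eqref{eq:small}. In the same way,~\eqref{eq:schur} gives $\|G\circ\Delta\|\le\|G\|\sigma/4$.

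Now work on $\cE$. Then $\|\cQ_lH(L)\|\le\|H(L)\|\le4\varepsilon+\varepsilon$. Since $|\Omega|\le2n^2p$,
\[
\|R(L)-W\|_\F=p^{-1}\|\cP_\Omega(\Delta)\|_\F\le p^{-1}\sqrt{2n^2p}\;\sigma/4\le0.36\sqrt n\,\varepsilon .
\]
Thus $0.54\,C_\lambda\varepsilon\le\tau(L)\le1.46\,C_\lambda\varepsilon$. The norm of a line is at most the spectral norm, so
\[
0\le\tau(L)-\tau_l(L)\le\lambda\|R(L)\|=\lambda\|H(L)-\Delta\|\lesssim\varepsilon/\sqrt n .
\]
As $n$ is large and $C_\lambda\ge30$, this proves~\eqref{eq:step}. The remaining claims follow from Lemma~\ref{lem:svt}(a,b), because $4\tau_l(L)/3\le2C_\lambda\varepsilon$ and $2C_\lambda\varepsilon\nu\le\rho$. \qed

\subsection{Proof of Lemma~\ref{lem:contract}}\label{sec:contract}

Put $D=L-L'$. By~\eqref{eq:step} and Lemma~\ref{lem:svt}(c), there is a matrix $Z$ in the tangent space at $\Phi(L)$, with $\|Z\|_\F=1$, such that
\begin{equation}\label{eq:c1}
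\|\Phi(L)-\Phi(L')\|_\F\le\langle Z,G\circ D\rangle+\sqrt r\,\lambda p^{-1}\|\cP_\Omega(D)\|_\F .
\end{equation}
We will move $Z$ and $D$ into $T^\star$, where Lemma~\ref{lem:event}(d) applies. The cost is measured in the weighted norm
\[
\|X\|_w^2:=\sum_{ij}w_{ij}X_{ij}^2,\qquad w_{ij}:=1+\delta_{ij}/p=2+G_{ij}.
\]
Since $|G_{ij}|\le w_{ij}$, we have $|\langle X,G\circ X'\rangle|\le\|X\|_w\|X'\|_w$. By Lemma~\ref{lem:event}(c,d), each line of $w$ sums to at most $3n$, and $\|X\|_w\le2\|X\|_\F$ for $X\in T^\star$.

Let $L_1,L_2\in\cN$, and suppose that $(I-L_1L_1^\dagger)X(I-L_2^\dagger L_2)=0$. Then
\[
X=L_1A+BL_2,\qquad A:=L_1^\dagger X,\qquad B:=(I-L_1L_1^\dagger)XL_2^\dagger ,
\]
and $\|A\|_\F,\|B\|_\F\le2\|X\|_\F/\smin$. Put $X_0:=\Ls A+B\Ls\in T^\star$, so that $X-X_0=(L_1-\Ls)A+B(L_2-\Ls)$. The $(i,j)$ entries of these two terms are bounded by $\err(L_1)\|Ae_j\|_2$ and $\err(L_2)\|B^\top e_i\|_2$. Using the line sums of $w$, and then $\|L_k-\Ls\|\le\smin/2$, we obtain
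\begin{equation}\label{eq:c2}
\|X-X_0\|_w\le\frac{2\sqrt{3n}}{\smin}\big(\err(L_1)+\err(L_2)\big)\|X\|_\F,\qquad \|X_0\|_\F\le3\|X\|_\F .
\end{equation}

Apply this to $D$ with $(L_1,L_2)=(L,L')$, and to $Z$ with $L_1=L_2=\Phi(L)$. Since $\sqrt n/\smin\le\eta/\rho$,
\[
\|D-D_0\|_w\lesssim\eta\|D\|_\F,\qquad \|Z-Z_0\|_w\lesssim\eta\,\err(\Phi(L))/\rho .
\]
We also have $\|D\|_w\lesssim\|D\|_\F$ and $\|Z_0\|_w\lesssim1$. Therefore
\begin{align*}
\langle Z,G\circ D\rangle
&=\langle Z_0,G\circ D_0\rangle+\langle Z_0,G\circ(D-D_0)\rangle+\langle Z-Z_0,G\circ D\rangle\\
&\lesssim\eta\big(1+\err(\Phi(L))/\rho\big)\|D\|_\F .
\end{align*}
The last term of~\eqref{eq:c1} is at most $C_\lambda\sqrt{r/(np)}\,\|D\|_w\lesssim\eta\|D\|_\F$. Taking $\eta$ small finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:line}}\label{sec:line}

By symmetry, let line $l$ be a row. Condition on the data off this row (but not on $\cE$). This fixes $L$ and $\Phi_l(L)$. We may assume that $L\in\cK$ and $\Phi_l(L)\in\cN$, since otherwise Lemma~\ref{lem:step} leaves nothing to prove. Write $\Phi_l(L)=U\Sigma V^\top$, and let $T$ be its tangent space. By~\eqref{eq:inc}, the rows of $U$ and $V$ have norm at most
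\[
\beta:=2\nu+2\err(\Phi_l(L))/\smin .
\]

Let $z^\top$ be row $l$ of $H(L)$. Its entries $z_j=W_{lj}-G_{lj}(L-\Ls)_{lj}$ are conditionally independent. By~\eqref{eq:trunc} and $\|L-\Ls\|_\infty\le\sigma/4$, they satisfy
\[
|\EE z_j|\le\sigma/n,\qquad \EE z_j^2\lesssim\sigma^2/p,\qquad |z_j|\lesssim\sigma\sqrt{\log n}/p .
\]
Apply Bernstein's inequality (Fact~\ref{fact:bern} in Appendix~\ref{app:event}) to the vectors $(z_j-\EE z_j)V^\top e_j$. With probability at least $1-n^{-10}$,
\[
\|V^\top z\|_2\lesssim\beta\sigma\Big(1+\sqrt{\frac{n\log n}p}+\frac{\log^{3/2}n}p\Big)\lesssim\beta\varepsilon\sqrt{\log n},
\]
where we used $np\ge\log^2n$.

If $\cE$ also holds, then $\|z\|_2\le\|H(L)\|\le5\varepsilon$. Since $H(L)-\cQ_lH(L)=e_lz^\top$, Lemma~\ref{lem:svt}(c) and~\eqref{eq:step} give
\begin{align*}
\|\Phi(L)-\Phi_l(L)\|_\F
&\le\|\cP_T(e_lz^\top)\|_\F+\sqrt r\,|\tau(L)-\tau_l(L)|\\
&\lesssim\|U^\top e_l\|_2\|z\|_2+\|V^\top z\|_2+\varepsilon\sqrt{r/n}\\
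&\lesssim\beta\varepsilon\sqrt{\log n}\;\le\;2\rho/K+2\eta\err(\Phi_l(L)).
\end{align*}
The hidden constant does not depend on $K$ or $\eta$, so the lemma holds for $K$ large and $\eta$ small. \qed

\section{Prior art}

\paragraph{Matrix completion.}
Exact recovery by nuclear norm minimization goes back to Cand\`es and Recht~\cite{CR09}. Lemma~\ref{lem:event}(d) and the dual certificate method used in Appendix~\ref{app:zero} are theirs. A recent preprint~\cite{Yan26} reaches $O(\mu rn\log n)$ samples in the noiseless problem. Cand\`es and Plan~\cite{CP10} proved stability under noise. For the squared loss and random noise, Chen et al.~\cite{CCFMY20} obtained bounds in the three norms considered here. They also pass from $T^\star$ to nearby tangent spaces by means of row-wise bounds, and~\eqref{eq:c2} is a version of that idea without factors. Inequality~\eqref{eq:schur} has been used in matrix completion before, for example in~\cite{CL19}.

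\paragraph{Tuning-free methods.}
Klopp~\cite{Klo14} studied~\eqref{eq:sqrt} with an added constraint on $\|L\|_\infty$, and Liu and Weng~\cite{LW24} removed a logarithmic factor from her rate. These Frobenius bounds do not vanish with $\sigma$, so they do not imply the result of~\cite{YM22}. Recomputing the penalty from the current residual, as $\tau(L)$ does, is the idea behind the scaled Lasso~\cite{SZ12}. The variable $\theta$ plays the same role in~\cite{YM22}.

\paragraph{Singular value thresholding.}
For a fixed threshold, $\Phi$ is the proximal gradient map of~\cite{MHT10,MGC11}, taken with step size $1/p$. Lemma~\ref{lem:svt}(c) is a quantitative instance of a familiar principle: under strict complementarity, proximal maps identify the active manifold~\cite{LFP17}.

\paragraph{Leave-one-out analysis.}
Leave-one-out sequences for matrix completion were developed in~\cite{MWCC20,DC20}, and the device of starting them at the truth comes from~\cite{CCFMY20}. The iteration closest to ours is that of Ding and Chen~\cite{DC20}. They analyze rank-$r$ projection with step size $1/p$ in the noiseless problem, with a sample size polynomial in $\kappa$. From Zhong and Boumal~\cite{ZB18} we take the plan of using leave-one-out bounds for finitely many steps, continuing by contraction, and recognizing the limit as a convex optimum. Cai, Lu and You~\cite{CLY26} also track row and column errors of the matrix itself, for Riemannian methods without noise. What we add is the observation that, for soft thresholding, Lemma~\ref{lem:svt} reduces this plan to the one inequality~\eqref{eq:close}.

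\section{Discussions}

The guarantees for the square-root estimator can be read off from its own optimality condition, with no nonconvex intermediary. Two questions remain.
\begin{itemize}
\item \emph{Dependence on the rank.} The factor $\mu^2r^2$ in~\eqref{eq:hyp} is needed only for $\nu\rho\le\eta\sigma$, which keeps the entrywise error below the noise level. A sample size linear in $\mu r$ would require a finer treatment of $G\circ(L-\Ls)$.
\item \emph{Stronger noise.} The factor $\sqrt{\mu r}$ in the noise condition comes from~\eqref{eq:c2}, where every line is charged the worst error. We do not know whether this argument can be made to work for all $\varepsilon$ up to a constant multiple of $\smin$.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:event}}\label{app:event}

We use two published inequalities.

\begin{fact}[{Matrix Bernstein, \cite[Theorem~1.6]{Tro12}}]\label{fact:bern}
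Let $X_k$ be finitely many independent centered $d_1\times d_2$ matrices with $\|X_k\|\le b$. Suppose that $\|\sum_k\EE X_kX_k^\top\|$ and $\|\sum_k\EE X_k^\top X_k\|$ are at most $v$. Then, for $t\ge0$,
\[
\mathbb{P}\Big(\Big\|\sum_kX_k\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2/2}{v+bt/3}\Big).
\]
In particular, if $d_1,d_2\le n^2$, then $\|\sum_kX_k\|\lesssim\sqrt{v\log n}+b\log n$ with probability at least $1-n^{-10}$.
\end{fact}

\begin{fact}[{\cite[Corollary~3.12 and Remark~3.13]{BvH16}, applied to the symmetric dilation}]\label{fact:bvh}
Let $X$ be an $n\times n$ matrix with independent centered entries of variance at most $v$ and modulus at most $b$. For a universal constant $c>0$ and all $t\ge0$,
\[
\mathbb{P}\big(\|X\|\ge3\sqrt{nv}+t\big)\le2n\exp(-ct^2/b^2).
\]
\end{fact}

(a) Apply Fact~\ref{fact:bvh} to $G$, with $v=b=1/p$ and $t=\sqrt{n/p}$. Apply it also to $W-\EE W$, with $v=\sigma^2/p$, $b\lesssim\sigma\sqrt{\log n}/p$ and $t=\varepsilon/2$. In both cases $t^2/b^2\gtrsim np/\log n\ge\eta^{-2}\log n$. It remains to note that $\|\EE W\|\le\sigma\le\varepsilon/2$.

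(b) By~\eqref{eq:trunc}, the mean of $\|W\|_\F^2$ lies in $[0.9\,n\varepsilon^2,n\varepsilon^2]$. Apply Fact~\ref{fact:bern} to the scalars $W_{ij}^2-\EE W_{ij}^2$, with $b\lesssim\sigma^2\log n/p^2\le\eta^2\varepsilon^2/\log n$ and $v=bn\varepsilon^2$. The deviation from the mean is $\lesssim\eta\sqrt n\,\varepsilon^2$.

(c) On each line, apply Fact~\ref{fact:bern} to $\delta_{ij}-p$, with $b=1$ and $v=np$. The count differs from $np$ by $\lesssim\eta np$. Take a union bound over the $2n$ lines.

(d) View $\phi_{ij}=\cP_{T^\star}(e_ie_j^\top)$ as a vector in $\mathbb{R}^{n^2}$. Then $\|\phi_{ij}\|_2^2\le2\nu^2$ and $\sum_{ij}\phi_{ij}\phi_{ij}^\top=\cP_{T^\star}$. On $T^\star$, the form $\langle Z,G\circ D\rangle$ is represented by $\sum_{ij}G_{ij}\phi_{ij}\phi_{ij}^\top$. Fact~\ref{fact:bern} applies with $b=v=2\nu^2/p\le2\eta^2/\log n$, and shows that this operator has norm $\lesssim\eta$. \qed

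\section{Proof of Theorem~\ref{thm:main} without noise}\label{app:zero}

Let $\sigma=0$. We must show that $\Ls$ is the only solution of~\eqref{eq:sqrt}. Let $E'$ be a matrix of i.i.d.\ random signs, independent of $\Omega$. For each large integer $k$, apply Section~\ref{sec:proof} with noise $E'/k$ and penalty $2\lambda$. The failure probability is $O(n^{-8})$ uniformly in $k$. By Fatou's lemma, with probability $1-O(n^{-8})$ the construction succeeds for infinitely many $k$.

For each such $k$, it yields a rank-$r$ fixed point $\widehat L_k=U_k\Sigma_kV_k^\top$. The matrix $Y_k:=R(\widehat L_k)/\tau(\widehat L_k)$ is supported on $\Omega$, and $\|Y_k\|_\F=1/(2\lambda)$. Moreover, $R(\widehat L_k)$ is exactly the part of $\Ls+H(\widehat L_k)$ that thresholding removes. By~\eqref{eq:step} and Weyl's inequality, $Y_k-U_kV_k^\top$ therefore has norm at most $1/3$ and is orthogonal to the tangent space at $\widehat L_k$.

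Now $\widehat L_k\to\Ls$, and the polar factor and the tangent space are continuous on matrices of rank $r$. So a subsequence of $Y_k$ converges to a matrix $Y$ supported on $\Omega$, with
\[
\|Y\|_\F=\frac1{2\lambda},\qquad Y-U^\star V^{\star\top}\in T^{\star\perp},\qquad \|Y-U^\star V^{\star\top}\|\le\frac13 .
\]
For any $D$, write $D_\perp=\cP_{T^{\star\perp}}(D)$. The subgradient inequality for the nuclear norm gives
\[
\|\Ls+D\|_*-\|\Ls\|_*\ge\langle U^\star V^{\star\top},D\rangle+\|D_\perp\|_*\ge\langle Y,D\rangle+\tfrac23\|D_\perp\|_* .
\]
Since $\lambda|\langle Y,D\rangle|\le\frac12\|\cP_\Omega(D)\|_\F$, the objective of~\eqref{eq:sqrt} at $\Ls+D$ exceeds its value at $\Ls$ by at least
\[
\tfrac12\|\cP_\Omega(D)\|_\F+\tfrac23\lambda\|D_\perp\|_* .
\]
This vanishes only if $D\in T^\star$ and $\cP_\Omega(D)=0$. In that case $\langle D,G\circ D\rangle=-\|D\|_\F^2$, and Lemma~\ref{lem:event}(d) forces $D=0$. \qed

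\end{document}
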